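\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Def}{Def}

\title{Strata of Differentials on K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every non-hyperelliptic component of every stratum of holomorphic differentials in genus $g\ge 3$ contains smooth hyperplane sections of a general K3 surface of genus $g$, and that these form a family of the expected dimension. Existence extends to nodal curves of every geometric genus at least three, in every multiple of the polarization. For $g\geq 4$ this gives hyperplane sections with subcanonical points of both parities, so the flex divisor is not prime.
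\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}
We address two questions about the curves on a general complex K3 surface: which vanishing patterns occur among their holomorphic differentials, and how many curves realize each pattern.

Let $\mu=(\mu_1,\ldots,\mu_n)$ be a partition of $2h-2$ into positive integers. The stratum $\cH(\mu)\subset\cM_{h,n}$ parameterizes pointed curves with $\sum\mu_jp_j\sim K_C$, and has codimension $h-1$. Let $(S,H)$ be a primitively polarized K3 surface of genus $g$, so that $H^2=2g-2$. For a component $\cK$ of $\cH(\mu)$, we denote by $V(S,mH;\cK)$ the space of integral nodal curves in $|mH|$ of geometric genus $h$, together with a marking of the normalization that belongs to $\cK$ (see Definition \ref{def:V}). Curves of genus $h$ on $S$ move with $h$ parameters, so the expected dimension is $n+1$. Our first result says that for smooth hyperplane sections there is no excess.

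\begin{theorem}\label{thm:dim}
Suppose that $h=g\ge3$ and that all curves in $|H|$ are integral. Then every irreducible component of $V(S,H;\cK)$ has dimension $n+1$.
\end{theorem}

The harder question is existence. The curves on K3 surfaces have at most $h+19$ moduli, and the curves in the minimal stratum $\cH(2h-2)$ have $2h-1$. For large $h$ both loci have high codimension in the non-compact space $\cM_h$, and the dimension count does not force them to meet. Our main result is that they do, on a general surface and in every non-hyperelliptic component.

\begin{theorem}\label{thm:main}
Let $g\geq3$ and $m\ge1$, or let $g=2$ and $m\geq 3$. Let
\[
3\le h\le m^2(g-1)+1,
\]
and let $\cK$ be a non-hyperelliptic component of a stratum of genus $h$ with $n$ zeros. For a general $(S,H)$ of genus $g$, the space $V(S,mH;\cK)$ is non-empty and has an irreducible component of dimension $n+1$.
\end{theorem}

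The upper bound on $h$ is the arithmetic genus of $|mH|$. For nodal curves, and for $m>1$, we do not claim that all components have the expected dimension. The two theorems have the following consequences.

\begin{corollary}\label{cor}\leavevmode
\begin{enumerate}
\item For a general $(S,H)$ of genus $g\ge3$, a component of a stratum of genus $g$ contains a smooth curve of $|H|$ if and only if it is not hyperelliptic.
\item For $g\ge4$, the flex divisor of a general $(S,H)$ is not a prime divisor.
\item A very general polarized K3 surface of any genus contains nodal models of curves from every non-hyperelliptic component of every stratum, in all genera $h\geq3$.
\end{enumerate}
\end{corollary}

\subsection{Context and connections}
The components of the strata were classified by Kontsevich and Zorich \cite{KZ}. The marked point of a curve in $\cH(2h-2)$ is called \emph{subcanonical}, and its general gap sequence was found by Bullock \cite{Bul}. K3 surfaces were used by Barros \cite{Bar} and Bud \cite{Bud1} to prove that many strata are uniruled in genus at most $11$. That work rests on Mukai's description of curves of low genus as K3 sections, which is not available in large genus. Bud \cite{Bud2} also proved that the general curve in a non-hyperelliptic component is Brill--Noether general. In view of Lazarsfeld's theorem \cite{Laz}, this is a necessary condition for Corollary \ref{cor}(1).

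A second line of work studies special curves in the Severi varieties of a general K3 surface, which are non-empty by Chen \cite{Chen}. Flamini, Knutsen and Pacienza \cite{FKP} considered curves with hyperelliptic normalization, and Ciliberto and Knutsen \cite{CK} determined which gonalities occur in $|H|$. Their results cover the hyperelliptic components of the strata when $m=1$. Theorem \ref{thm:main} treats all the other components.

Finally, a hyperplane section with a subcanonical point belongs to a pencil with a single base point. The base points of all such \emph{flex pencils} sweep out the \emph{flex divisor}. On a quartic surface this is Salmon's flecnodal curve, studied by Huybrechts \cite{Huy14} as a constant cycle curve. Alexeev and Engel \cite{AE} computed the class of the flex divisor in every genus, by intersection theory on the Hilbert scheme of points. Their computation shows that flex pencils exist. It does not decide whether any of them has a smooth member, or which parities occur.

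\subsection{Philosophy and strategy of the degeneration}
We follow the idea of Bogomolov and Mumford \cite{MM}: build a reducible curve on a K3 surface of Picard rank two, and deform the surface so that the classes of the components cease to be algebraic. Our special surface has two elliptic pencils whose sum is $mH$. A member of each gives a curve $E\cup E'$, and we separate all but $h-1$ of its nodes. By \cite{BCGGM}, it is easy to place marked points on $E$ so that the result lies in the closure of a prescribed stratum.

The difficulty is that the nearby smooth curves of the stratum might all lie on surfaces that keep the two pencils. We rule this out by comparing two pieces of first order information:
\begin{enumerate}
\item the Noether--Lefschetz divisor determines a hyperplane in the space of smoothing parameters of the nodes;
\item the stratum smooths the nodes along a single line in this space, given by the polar parts of a differential on $E$.
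\end{enumerate}
It is enough that the line is not contained in the hyperplane. For the minimal stratum, the marked point has only finitely many possible positions, permuted by torsion translations of $E$. A computation on the Tate curve shows that the lines coming from the positions of each required parity span the whole space. Hence one of them avoids the hyperplane.

\section{Background}

\subsection{Strata of differentials}\label{sec:strata}
The stratum $\cH(\mu)$ has pure dimension $2h-2+n$. By a \emph{component} we mean the inverse image in $\cM_{h,n}$ of a connected component of the stratum with unlabeled zeros. If all $\mu_j$ are even, the \emph{parity} of a point of $\cH(\mu)$ is that of $h^0(C,\sum\frac{\mu_j}{2}p_j)$, and it is locally constant. For $h\geq3$ the classification in \cite[Theorems 1 and 2]{KZ} reads as follows.
\begin{itemize}
\item The strata $\cH(2h-2)$ and $\cH(h-1,h-1)$ each have one \emph{hyperelliptic component}, which consists of hyperelliptic curves. For $h=3$ both are even.
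\item If some $\mu_j$ is odd, there is exactly one non-hyperelliptic component.
\item If all $\mu_j$ are even, there is exactly one non-hyperelliptic component of each parity for $h\geq 4$. For $h=3$ there is only one, and it is odd.
\end{itemize}

We use one kind of boundary point. Let $k=h-1$, and let $C_0=E\cup E'$ consist of two smooth curves of genus one meeting in $k$ nodes. Let $D$ be the divisor of the nodes on $E$, and let $p_1,\ldots,p_n$ be distinct points of $E\setminus D$ with
\begin{equation}\label{eq:abel}
\textstyle\sum_j\mu_jp_j\sim 2D \qquad\text{on } E.
\end{equation}
Then $(C_0,p_1,\ldots,p_n)$ lies in the closure $\overline\cH(\mu)\subset\overline\cM_{h,n}$. Indeed, by \cite[Theorem 1.3 and Corollary 1.4]{BCGGM} a stable pointed curve lies in the closure if it carries a twisted differential of type $\mu$ compatible with an ordering of its components. Here we take a nonzero holomorphic differential on $E'$ at the top level, and a differential with divisor $\sum\mu_jp_j-2D$ on $E$ at the bottom level. The global residue condition asks that the residues of the latter add up to zero, which is the residue theorem.

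\subsection{K3 surfaces with two elliptic pencils}\label{sec:k3}
We refer to \cite{Huy16} for the basic theory of K3 surfaces. The moduli space of primitively polarized K3 surfaces of genus $g$ is irreducible of dimension $19$. Fix $g,m$ as in Theorem \ref{thm:main}, and put $N=m^2(g-1)$.

\begin{lemma}\label{lem:S0}
There is a primitively polarized K3 surface $(S_0,H)$ of genus $g$ with elliptic pencils $|F|$ and $|F'|$ such that $F+F'=mH$, $F\cdot F'=N$, and $|F|$ is not isotrivial.
\end{lemma}

\begin{proof}
Consider the lattice $\Z H\oplus\Z F$ with quadratic form
\[
(aH+bF)^2=2(g-1)\,a(a+mb).
\]
It is even of signature $(1,1)$, so it is the Picard lattice of the very general member of an $18$-dimensional family of K3 surfaces \cite[Corollary 2.9]{Mor}. Our assumptions on $g,m$ imply that it does not represent $-2$. Therefore, after a change of sign, $H$ is ample and the primitive isotropic classes $F$ and $F'=mH-F$ are nef. They define elliptic pencils with irreducible fibers, and $F\cdot F'=N$.

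If $|F|$ is isotrivial, all its singular fibers are cuspidal. Its Jacobian fibration then has the form $y^2=x^3+a$, with $a$ a binary form of degree $12$. These fibrations have $9$ moduli, and each is the Jacobian of only countably many projective elliptic K3 surfaces \cite[Chapter 11]{Huy16}. So $|F|$ is not isotrivial on a very general member of our family.
\end{proof}

Let $(B,0)$ be the base of the universal deformation of $(S_0,H)$, a smooth germ of dimension $19$. Since $F$ and $H$ are linearly independent, the locus over which $F$ extends is a smooth hypersurface $\{u=0\}\subset B$, with $du\neq0$. Its tangent space consists of the first order deformations to which $F$ extends. Both elliptic pencils deform over this hypersurface.

\section{Strata in Severi varieties and their dimension}

The integral nodal curves in $|mH|$ of geometric genus $h$ form the Severi variety, which is smooth of dimension $h$. Their normalizations fit into a family of smooth curves.

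\begin{definition}\label{def:V}
For a component $\cK\subset\cH(\mu)$, let $V(S,mH;\cK)$ be the space of tuples $(X,p_1,\ldots,p_n)$, where $X$ belongs to the Severi variety, the $p_j$ lie on its normalization $C$, and $(C,p_1,\ldots,p_n)\in\cK$.
\end{definition}

This space is the inverse image of a closed substack of codimension $h-1$ in $\cM_{h,n}$, under a map from a smooth variety of dimension $h+n$. Hence all its components have dimension at least $n+1$. For smooth hyperplane sections, the opposite inequality comes from the symplectic form $\Omega$ of $S$.

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Let $G$ be the Grassmannian of pencils in $|H|$. No pencil has a fixed component, so taking the base cycle defines a morphism
\[
\beta:G\longrightarrow\Sym^{2g-2}S.
\]
It is not constant, because every point of $S$ is a base point of some pencil. As $G$ has Picard rank one, $\beta$ is finite.

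Let $Z$ be a component of $V(S,H;\cK)$. For a smooth curve $C\in|H|$, the restriction $H^0(S,H)\to H^0(C,K_C)$ is surjective with one-dimensional kernel. Thus a point $(C,p_1,\ldots,p_n)\in Z$ determines a pencil that contains $C$ and has base cycle $\sum\mu_jp_j$. Since $\beta$ is finite, the fibers of $Z\to S^n$ have dimension at most one.

All the cycles $\sum\mu_jp_j$ are rationally equivalent to $H^2$. By Mumford's theorem \cite{Mum}, the two-form induced by $\Omega$ on a family of rationally equivalent zero-cycles vanishes. So the smooth locus of the image of $Z$ is isotropic for the symplectic form $\sum_j\mu_j\,\mathrm{pr}_j^*\Omega$ on $S^n$. The image therefore has dimension at most $n$, and $\dim Z\le n+1$.
\end{proof}

We can now deduce the corollary, assuming Theorem \ref{thm:main}.

\begin{proof}[Proof of Corollary \ref{cor}]
On a general K3 surface of genus $g\geq3$, the class $H$ is very ample and all curves in $|H|$ are integral. The smooth ones are canonically embedded, hence not hyperelliptic. Together with Theorem \ref{thm:main} for $m=1$ and $h=g$, this gives (1). For (3), choose $m$ large for each $h$, and intersect the countably many resulting open subsets of the moduli space.

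For (2), let $\Phi\subset G$ be the locus of flex pencils. It is the inverse image of the locus of subschemes supported at one point, which has codimension $2g-3$ in the Hilbert scheme $S^{[2g-2]}$. So its components have dimension at least one. The finiteness of $\beta$ and Mumford's theorem show, as above, that they are curves mapping finitely to $S$. The flex divisor of \cite{AE} is the push-forward of $\Phi$, taken with its positive intersection multiplicities. The smooth members of the pencils in a given component of $\Phi$, if there are any, form an irreducible family and so have a single parity. By (1), both parities occur when $g\geq 4$. Hence $\Phi$ has at least two components, and the flex divisor is a sum of two nonzero effective divisors.
\end{proof}

\section{Construction of the curves: proof of Theorem \ref{thm:main}}

Section \ref{sec:examples} describes the curves we are looking for in the first two cases. In Section \ref{sec:smoothing} we find the hyperplane and the line mentioned in the introduction. In Section \ref{sec:choice} we choose the limit curve so that they are transverse. In Section \ref{sec:deform} we deform to a general surface. Throughout we put $k=h-1$, so that $2\le k\le N$.

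\subsection{Examples in low genera}\label{sec:examples}

\subsubsection{Quartic surfaces: $g=h=3$.}
A subcanonical point of a smooth plane quartic is a hyperflex. The corresponding flex pencil consists of the planes through a line that meets $S$ in a divisor $4p$. Only the odd parity occurs.

\subsubsection{Sextic surfaces: $g=h=4$.}
Here $S$ is the intersection of a smooth quadric $Q\subset\bP^4$ with a cubic. Suppose that a line of $Q$ meets $S$ in a divisor $3p$. The tangent hyperplane to $Q$ at a point of this line cuts out a quadric cone. If it meets $S$ in a smooth curve $C$, then $6p\sim K_C$ and $h^0(C,3p)=2$. These are the even subcanonical points. The odd ones lie on hyperplane sections contained in a smooth quadric surface.

\subsection{Smoothing the nodes}\label{sec:smoothing}

\subsubsection{The surface part}
Let $E\in|F|$ and $E'\in|F'|$ be smooth curves on $S_0$ that meet transversally at $x_1,\ldots,x_N$, and let $X_0=E+E'$. The linear systems $|mH|$ form a $\bP^{N+1}$-bundle over $B$. Let $P$ be its germ at $X_0$, which has dimension $N+20$. Near $x_i$ the universal curve has an equation $z_iw_i=t_i$, where $t_i$ is a function on $P$. We regard $u$ as a function on $P$ as well.

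\begin{lemma}\label{lem:NL}
The functions $t_1,\ldots,t_N$ are part of a coordinate system on $P$. Their common zero locus consists of the sums of a curve in $|F|$ and a curve in $|F'|$, on the surfaces with $u=0$. Moreover
\[
u=\gamma_1t_1+\cdots+\gamma_Nt_N,
\]
where none of the holomorphic functions $\gamma_i$ vanishes at $X_0$.
\end{lemma}

\begin{proof}
The tangent space at $X_0$ to the fiber of $P\to B$ is $H^0(X_0,\omega_{X_0})$. On this space, $dt_i$ is a nonzero multiple of the residue at $x_i$ along $E$. The only constraint on these residues is that their sum is zero. So the restrictions of the $dt_i$ to the fiber satisfy exactly one linear relation, and all its coefficients are nonzero.

A tangent vector to $P$ killed by every $dt_i$ gives a first order deformation of $X_0$ that is locally trivial at the nodes. The component $E$ then deforms inside the deformed surface, so $F$ extends and the vector is killed by $du$. Hence $du=\sum\gamma_i^0dt_i$ for some constants $\gamma_i^0$. Now $du$ is nonzero and vanishes on the fiber. It follows that the $dt_i$ are linearly independent and that all $\gamma_i^0$ are nonzero.

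Thus $\{t_1=\cdots=t_N=0\}$ is a smooth germ of dimension $20$. It contains the family of sums in the statement, which has dimension $18+1+1$, so the two coincide. In particular $u$ lies in the ideal of the $t_i$, with coefficients whose values at $X_0$ are the $\gamma_i^0$.
\end{proof}

\subsubsection{The stratum part}
Let $I\subset\{1,\ldots,N\}$ have $k$ elements and put $D=\sum_{i\in I}x_i$. Let $C_0$ be the curve of arithmetic genus $h$ obtained from $X_0$ by separating the nodes outside $I$. For distinct points $p=(p_1,\ldots,p_n)$ of $E\setminus D$, denote by $\Def(C_0,p)$ the base of the universal deformation. We again write the nodes as $z_iw_i=t_i$, where $z_i$ restricts to a coordinate on $E$ and $w_i$ to a coordinate on $E'$.

Fix a nonzero holomorphic differential on $E'$, with value $b_i\,dw_i$ at $x_i$. For $\eta\in H^0(E,K_E(2D))$, let $a_i$ be the coefficient of $z_i^{-2}dz_i$ in $\eta$, and set $\lambda_i(\eta)=a_i/b_i$. The linear map
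\begin{equation}\label{eq:lambda}
\lambda=(\lambda_i)_{i\in I}:H^0(E,K_E(2D))\longrightarrow\C^I
\end{equation}
is surjective, since for each $i$ there is a differential whose only pole is a double pole at $x_i$. The next lemma is a special case of the boundary analysis in \cite{BCGGM}, combined with Cornalba's description of limits of theta characteristics \cite{Cor}. We give the proof because we need the precise direction.

\begin{lemma}\label{lem:line}
Suppose that $(C_0,p)\in\overline\cH(\mu)$. Then:
\begin{enumerate}
\item there is a differential $\eta$ on $E$ with divisor $\sum\mu_jp_j-2D$;
\item as a point of $\cH(\mu)$ tends to the origin of $\Def(C_0,p)$, the point $[t_i]_{i\in I}\in\bP^{k-1}$ tends to $[\lambda(\eta)]$;
\item if all $\mu_j$ are even, the nearby points of $\cH(\mu)$ are even when $\sum\frac{\mu_j}{2}p_j\sim D$, and odd otherwise;
\item if $k\ge3$, no nearby smooth curve is hyperelliptic.
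\end{enumerate}
\end{lemma}

\begin{proof}
By the curve selection lemma, it suffices to prove (1)--(3) along a holomorphic arc, with parameter $v$, that lies in $\cH(\mu)$ for $v\neq0$. For (2), the lemma is applied to the closure of the graph of $[t_i]$. Let $e_i$ be the order of $t_i(v)$. Choose a meromorphic section $\omega$ of the relative dualizing sheaf, with horizontal divisor $\sum\mu_jp_j$ and with order zero along $E'$.

Near $x_i$, the Cartier divisors supported on the central fiber are generated by $\operatorname{div}(v)=E+E'$ and $\operatorname{div}(w_i)=e_iE$. Therefore
\[
\omega=f_i\,w_i^{\kappa_i}\,\frac{dw_i}{w_i}
\]
for a unit $f_i$ and an integer $\kappa_i$. The restriction $\omega|_{E'}$ has divisor $\sum(\kappa_i-1)x_i$, so $\sum\kappa_i=k$. The order of $\omega$ along $E$ equals $\kappa_ie_i$ for every $i$, so all $\kappa_i$ have the same sign. Hence all $\kappa_i$ equal $1$, and all $e_i$ have a common value $e$. In particular $\omega|_{E'}$ is holomorphic, and after scaling we have $f_i(x_i)=b_i$. Since
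\[
\omega=f_i\,dw_i=-f_i\,t_i\,\frac{dz_i}{z_i^2},
\]
the differential $\eta=(v^{-e}\omega)|_E$ has divisor $\sum\mu_jp_j-2D$, and $\lambda_i(\eta)=-\lim_{v\to0}t_i/v^e$. This proves (1) and (2).

For (3), make a base change so that $e$ is even. Blow up the ideal $(z_i,w_i,v^{e/2})$ at each node, which replaces the node by a rational curve $R_i$. The divisor of $\omega$ becomes $\sum\mu_jp_j+eE+\frac e2\sum R_i$, and $\frac e2E$ is now Cartier. The line bundle
\[
\theta=\cO\Big(\sum_j\tfrac{\mu_j}{2}p_j+\tfrac e2E\Big)
\]
has degree one on each $R_i$. Its square maps to the dualizing sheaf, isomorphically away from the $R_i$. So we have a family of spin curves, and the parity of $h^0(\theta)$ is constant on its fibers \cite[Section 6]{Cor}. On the central fiber this dimension is
\[
h^0(E',\cO_{E'})+h^0\Big(E,\sum_j\tfrac{\mu_j}{2}p_j-D\Big),
\]
which gives (3).

For (4), a limit of hyperelliptic curves has an involution whose quotient has arithmetic genus zero. Such an involution of $C_0$ cannot exchange $E$ and $E'$, which have genus one. The quotient therefore has two components, and they meet only once. So the nodes of $C_0$ form a single orbit, and $k\le2$.
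\end{proof}

\subsection{Choosing the limit curve}\label{sec:choice}

\subsubsection{The torsion points}
For a line bundle $A$ of degree $k$ on an elliptic curve $E$, let $U_A\subset H^0(E,A^2)$ be the span of the sections with divisor $2kp$, where $p$ runs over the $k^2$ points with $\cO(kp)\cong A$.

\begin{lemma}\label{lem:span}
If $k\geq3$, then for all but countably many elliptic curves $E$ we have $U_A=H^0(E,A^2)$ for every $A$ of degree $k$. If $k=2$, then for every $E$ the space $U_A$ is a hyperplane, and distinct square roots of $A^2$ give distinct hyperplanes.
\end{lemma}

\begin{proof}
Let $k=2$. The four sections are the squares of four pairwise non-proportional elements of $H^0(A)$, so $U_A=\Sym^2H^0(A)$. The divisor of a nonzero element of this hyperplane is a sum of two members of $|A|$. Hence it has the form $4p$ only if $2p\in|A|$, and so $U_A$ determines $A$.

Let $k\ge3$, and write $E=\C^*/q^{\Z}$ with $0<|q|<1$. The function
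\[
\vartheta(y)=\sum_{r\in\Z}q^{r(r-1)/2}y^r
\]
satisfies $\vartheta(qy)=y^{-1}\vartheta(y)$ and has one simple zero $p_0$ on $E$. After a translation we may assume $A=\cO(kp_0)$. Then $H^0(E,A^2)$ is the space $W$ of holomorphic functions on $\C^*$ with $f(qy)=y^{-2k}f(y)$.

Translations by $k$-torsion points act on $W$ through the operators $f(y)\mapsto f(\zeta y)$, where $\zeta^k=1$, and
\[
(Tf)(y)=y^2f(\rho y),\qquad\text{where }\rho^k=q.
\]
These operators preserve $U_A$. The first ones split $W$ into eigenspaces $W_a$, for $a\in\Z/k$, consisting of the series whose exponents are all congruent to $a$. Each $W_a$ has dimension two, and $T$ maps $W_a$ isomorphically onto $W_{a+2}$. It is thus enough to show that $U_A$ contains $W_2$ and $W_3$.

Write $\vartheta^{2k}=\sum c_ry^r$. The components in $W_a$ of $\vartheta^{2k}$ and of $T\vartheta^{2k}$ both lie in $U_A$. Their coefficients at $y^a$ and $y^{a+k}$ are, respectively,
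\[
(c_a,\ c_{a+k})\qquad\text{and}\qquad\rho^{a-2}(c_{a-2},\ q\,c_{a+k-2}).
\]
So the two components span $W_a$ whenever
\[
\Delta_a(q)=q\,c_ac_{a+k-2}-c_{a-2}c_{a+k}
\]
is nonzero. This function is holomorphic on the disc $|q|<1$. At $q=0$ we have $\vartheta=1+y$, and hence
\[
\Delta_a(0)=-\binom{2k}{a-2}\binom{2k}{a+k}\ne0\qquad\text{for } 2\le a\le k.
\]
Since $k\geq3$, both $\Delta_2$ and $\Delta_3$ have only countably many zeros.
\end{proof}

\subsubsection{The nodes}
The torsion points must also avoid the nodes of $C_0$. We arrange this through the choice of $I$, using an elementary fact.

\begin{lemma}\label{lem:mean}
Let $\nu_1,\ldots,\nu_N$ be nonzero complex numbers with sum zero, and let $2\le k\le N$. There is a set $I$ of $k$ indices such that the mean of $(\nu_i)_{i\in I}$ differs from $\nu_i$ for every $i\in I$.
\end{lemma}

\begin{proof}
After applying a general real linear functional, we may assume that the $\nu_i$ are real and that $\nu_1\le\cdots\le\nu_N$. Put $d=N-k$ and $\nu_{N+1}=+\infty$. For $0\le a\le k$, let $M_a$ be the mean over
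\[
I_a=\{1,\ldots,a\}\cup\{a+d+1,\ldots,N\}.
\]
Let $a$ be minimal with $M_a<\nu_{a+d+1}$. Such an $a$ exists, and $a\ge1$ because $M_0\ge\nu_{d+1}$. Minimality gives $M_{a-1}\ge\nu_{a+d}$, so
\[
M_a=M_{a-1}-\frac{\nu_{a+d}-\nu_a}{k}\ \ge\ \nu_a.
\]
Equality would force $M_a=\nu_a=\cdots=\nu_{a+d}$. The total sum would then be $N\nu_a\neq0$, a contradiction. Thus $\nu_a<M_a<\nu_{a+d+1}$, and $I_a$ has the required property.
\end{proof}

By Lemma \ref{lem:S0}, we can fix a smooth curve $E\in|F|$ for which the conclusion of Lemma \ref{lem:span} holds. The pencil $|F'|$ induces a map $E\to\bP^1$ of degree $N$. Let $x_1(s),\ldots,x_N(s)$ be its local inverses near a general point of $\bP^1$, and let $\nu_i$ be their derivatives at that point, measured in a flat coordinate on $E$. The $\nu_i$ are nonzero. They add up to zero because the divisors $\sum x_i(s)$ are linearly equivalent.

Choose $I$ as in Lemma \ref{lem:mean}. For each $i\in I$, the map
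\[
s\longmapsto 2k\,x_i(s)-2\sum_{j\in I}x_j(s)\in\Pic^0(E)
\]
has nonzero derivative. For a general value of $s$, the corresponding curve $E'\in|F'|$ is therefore smooth, meets $E$ transversally, and satisfies
\begin{equation}\label{eq:avoid}
2k\,x_i\not\sim2D\qquad\text{for all } i\in I.
\end{equation}
We fix $E$, $E'$ and $I$ from now on.

\subsubsection{The marked points}
Let $P_I\subset P$ be defined by $t_i=0$ for $i\notin I$. By Lemma \ref{lem:NL}, it is smooth of dimension $k+20$. Separating the nodes that persist over $P_I$ gives a family of stable curves of genus $h$ with central fiber $C_0$. Smoothing parameters are unique up to units, so we may take the functions $t_i$, for $i\in I$, to be pulled back from the deformation space of $C_0$. We use the same parameters on $\Def(C_0,p)$ for every marking $p$. On $P_I$ we have
\begin{equation}\label{eq:u}
u=\sum_{i\in I}\gamma_it_i,\qquad\gamma_i(X_0)\ne0.
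\end{equation}
Since \eqref{eq:lambda} is surjective, the functional
\[
\ell(\eta)=\sum_{i\in I}\gamma_i(X_0)\,\lambda_i(\eta)
\]
on $H^0(E,K_E(2D))$ is nonzero.

\begin{lemma}\label{lem:points}
There are distinct points $p_1,\ldots,p_n\in E\setminus D$ and a differential $\eta$ with divisor $\sum\mu_jp_j-2D$, such that $\ell(\eta)\ne0$ and all points of $\cH(\mu)$ near $(C_0,p)$ belong to $\cK$.
\end{lemma}

\begin{proof}
Suppose first that $k\geq3$. Take $A=\cO_E(D)$ if all $\mu_j$ are even and $\cK$ is the even component. Otherwise take for $A$ any other square root of $\cO_E(2D)\cong K_E(2D)$. By Lemma \ref{lem:span}, $\ell$ does not vanish on $U_A$. If $k=2$, the three square roots other than $\cO_E(D)$ give three distinct hyperplanes, and we choose $A$ among them so that $\ell$ does not vanish on $U_A$.

In both cases there are a point $p_0$ with $\cO(kp_0)\cong A$ and a differential $\eta_0$ with divisor $2kp_0-2D$, such that $\ell(\eta_0)\neq0$. By \eqref{eq:avoid}, $p_0$ is not in $D$. Choose distinct small numbers $\epsilon_1,\ldots,\epsilon_n$ with $\sum\mu_j\epsilon_j=0$, and put $p_j=p_0+\epsilon_j$ in a flat coordinate. Then \eqref{eq:abel} holds. After scaling, the corresponding differential $\eta$ is close to $\eta_0$, so $\ell(\eta)\ne0$.

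If all $\mu_j$ are even, then $\cO(\sum\frac{\mu_j}2p_j)\cong A$. By Lemma \ref{lem:line}(3), the nearby points of $\cH(\mu)$ have the parity of $\cK$. They do not lie in a hyperelliptic component. For $h\ge4$ this is Lemma \ref{lem:line}(4), and for $h=3$ it holds because the hyperelliptic components are even. By the classification in Section \ref{sec:strata}, they lie in $\cK$.
\end{proof}

\subsection{Deforming to a general surface}\label{sec:deform}
Fix $p$ and $\eta$ as in Lemma \ref{lem:points}. Let $\widetilde P$ be the germ that parameterizes a curve of $P_I$ together with $n$ points near $p_1,\ldots,p_n$ on its partial normalization. It is smooth of dimension $k+20+n$, and it maps to the smooth germ $\Def(C_0,p)$. Let $Y\subset\widetilde P$ be the inverse image of $\overline\cH(\mu)$. By Section \ref{sec:strata}, $Y$ contains the origin. As $\overline\cH(\mu)$ has pure codimension $k$,
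\begin{equation}\label{eq:lower}
\text{every component of $Y$ has dimension at least } n+20.
\end{equation}

We now exclude any excess in the fiber of $Y$ over the special surface.

\begin{lemma}\label{lem:fiber}
After shrinking $Y$, at each of its points either $u$ and all $t_i$, $i\in I$, vanish, or none of them does. The fiber of $Y\to B$ over $0$ has dimension at most $n+1$.
\end{lemma}

\begin{proof}
Write $t=(t_i)_{i\in I}$. All $\lambda_i(\eta)$ are nonzero, and so is $\ell(\eta)$. By Lemma \ref{lem:line}(2), there is a constant $c>0$ such that the inequalities
\[
|t_i|\ge c\,\|t\|\quad(i\in I),\qquad\Big|\sum_{i\in I}\gamma_i(X_0)\,t_i\Big|\ge2c\,\|t\|
\]
hold on $\cH(\mu)$ near the origin of $\Def(C_0,p)$. They extend by continuity to $\overline\cH(\mu)$, and so they hold on $Y$. By \eqref{eq:u} and the continuity of the $\gamma_i$, we get $|u|\ge c\,\|t\|$ on $Y$ near the origin. Since $t=0$ implies $u=0$, the first assertion follows.

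Over $0\in B$ we therefore have $t=0$. By Lemma \ref{lem:NL}, the curve is the sum of a member of $|F|$ and a member of $|F'|$ on $S_0$, so it depends on two parameters. By Lemma \ref{lem:line}(1), applied to this curve, the marked points satisfy \eqref{eq:abel}. They therefore depend on at most $n-1$ further parameters.
\end{proof}

Recall that $B$ is smooth of dimension $19$. By \eqref{eq:lower}, Lemma \ref{lem:fiber} and the semicontinuity of fiber dimension, $Y$ has pure dimension $n+20$ near the origin, and all fibers of $Y\to B$ have pure dimension $n+1$. By Remmert's open mapping theorem \cite[Section 3.10]{Fis}, the image of $Y$ contains a neighborhood of $0$.

Let $b$ be a point of this neighborhood with $u(b)\ne0$, and let $S_b$ be the corresponding surface. At each point of the fiber $Y_b$, all nodes indexed by $I$ are smoothed and all the others persist. The curve is thus nodal, and its normalization is smooth and connected of genus $h$. By Lemma \ref{lem:points}, the marked normalization belongs to $\cK$. Hence $Y_b$ is a non-empty open subset of $V(S_b,mH;\cK)$ in the analytic topology, and it has dimension $n+1$.

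The polarized K3 surfaces $(S,H)$ for which $V(S,mH;\cK)$ has a component of dimension $n+1$ form a constructible subset of the moduli space. We have shown that this subset contains a non-empty analytic open set. The moduli space is irreducible, so the subset contains a dense Zariski open set. This completes the proof of Theorem \ref{thm:main}. \qed

\begin{thebibliography}{BCGGM18}

\bibitem[AE23]{AE} V. Alexeev and P. Engel, \emph{The flex divisor of a K3 surface}, Int. Math. Res. Not. IMRN (2023).

\bibitem[BCGGM18]{BCGGM} M. Bainbridge, D. Chen, Q. Gendron, S. Grushevsky and M. M\"oller, \emph{Compactification of strata of Abelian differentials}, Duke Math. J. 167 (2018).

\bibitem[Bar18]{Bar} I. Barros, \emph{Uniruledness of strata of holomorphic differentials in small genus}, Adv. Math. 333 (2018).

\bibitem[Bud20]{Bud1} A. Bud, \emph{Maximal gonality on strata of differentials and uniruledness of strata in low genus}, arXiv:2008.02183.

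\bibitem[Bud24]{Bud2} A. Bud, \emph{Brill--Noether loci and strata of differentials}, arXiv:2402.11599.

\bibitem[Bul13]{Bul} E. M. Bullock, \emph{Subcanonical points on algebraic curves}, Trans. Amer. Math. Soc. 365 (2013).

\bibitem[Che99]{Chen} X. Chen, \emph{Rational curves on K3 surfaces}, J. Algebraic Geom. 8 (1999).

\bibitem[CK14]{CK} C. Ciliberto and A. L. Knutsen, \emph{On $k$-gonal loci in Severi varieties on general K3 surfaces and rational curves on hyperk\"ahler manifolds}, J. Math. Pures Appl. 101 (2014).

\bibitem[Cor89]{Cor} M. Cornalba, \emph{Moduli of curves and theta-characteristics}, in Lectures on Riemann surfaces (Trieste, 1987), World Scientific, 1989.

\bibitem[Fis76]{Fis} G. Fischer, \emph{Complex analytic geometry}, Lecture Notes in Math. 538, Springer, 1976.

\bibitem[FKP09]{FKP} F. Flamini, A. L. Knutsen and G. Pacienza, \emph{On families of rational curves in the Hilbert square of a surface}, Michigan Math. J. 58 (2009).

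\bibitem[Huy14]{Huy14} D. Huybrechts, \emph{Curves and cycles on K3 surfaces}, Algebr. Geom. 1 (2014).

\bibitem[Huy16]{Huy16} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem[KZ03]{KZ} M. Kontsevich and A. Zorich, \emph{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. 153 (2003).

\bibitem[Laz86]{Laz} R. Lazarsfeld, \emph{Brill--Noether--Petri without degenerations}, J. Differential Geom. 23 (1986).

\bibitem[MM83]{MM} S. Mori and S. Mukai, \emph{The uniruledness of the moduli space of curves of genus 11}, Appendix, in Algebraic geometry (Tokyo/Kyoto, 1982), Lecture Notes in Math. 1016, Springer, 1983.

\bibitem[Mor84]{Mor} D. R. Morrison, \emph{On K3 surfaces with large Picard number}, Invent. Math. 75 (1984).

\bibitem[Mum69]{Mum} D. Mumford, \emph{Rational equivalence of $0$-cycles on surfaces}, J. Math. Kyoto Univ. 9 (1969).

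\end{thebibliography}

\end{document}
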